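\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{On the unique reconstruction of superimposed Langevin processes
from a single noisy time series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Methods for reconstructing Langevin dynamics under strong measurement
noise take this noise to be white, or else linear and Gaussian. Here it
may have unknown nonlinear dynamics of its own. We prove that the
statistics of one scalar series, sampled at any fixed interval,
determine the drift and diffusion coefficients of each of an unknown
number of superimposed independent Langevin processes, even with
additional white noise of arbitrary distribution. Apart from order and
additive constants the only ambiguity is that Ornstein-Uhlenbeck or
square-root processes of equal type merge. A further Gaussian noise of
unknown spectrum hides only the Ornstein-Uhlenbeck components. An
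estimator that contains no parameter of the white or the Gaussian noise
is shown to be consistent.
\end{abstract}

\pacs{05.10.Gg, 05.40.Ca, 05.45.Tp}

\maketitle

\noindent A sensor seldom responds to a single mechanism. It records the
quantity of interest together with contributions from the environment
and from the instrument, and these may have memory, nonlinear restoring
forces and heavy tails of their own. This letter asks whether the
equations of motion of all contributions can be recovered when only
their sum is available.

Each contribution is modeled by a scalar It\^o equation
\begin{equation}
 \dot x=D^{(1)}(x)+\sqrt{D^{(2)}(x)}\,\Gamma(t),
 \label{langevin}
\end{equation}
where $\Gamma$ is Gaussian white noise of unit intensity. The drift
$D^{(1)}$ and the diffusion $D^{(2)}$ are infinitely differentiable
functions on the real line. We speak of a {\it Langevin process} if $x$
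moves in a maximal open interval $J$ on which $D^{(2)}>0$, never reaches
the (finite or infinite) ends of $J$, and is stationary with the
normalizable density
\begin{equation}
 p(x)\propto\frac{1}{D^{(2)}(x)}
 \exp\Big[2\int^x\frac{D^{(1)}(x')}{D^{(2)}(x')}\,dx'\Big].
 \label{density}
\end{equation}
Such a process is reversible. It need not have any moments.

For clean data the coefficients follow from conditional moments at small
lags \cite{siegert98,friedrich11}. White measurement noise adds offsets
to these moments \cite{siefert03}. B\"ottcher {\it et al.}\
\cite{boettcher06} calculated offsets and slopes for Gaussian white
noise of any strength, to first order in the lag, and fitted polynomial
coefficients to them (see also \cite{lind10}). Lehle \cite{lehle}
admitted exponentially correlated Gaussian noise, and Scholz {\it et
al.}\ \cite{scholz17} removed the parametric ansatz. Their work, the
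closest to ours, separates a Langevin process in one or more dimensions
from a faster Ornstein-Uhlenbeck process. Other estimators treat finely
sampled data with white errors
\cite{schmisser11,frishman20,ruzayqat26}. Under tail and dependence
conditions, a hidden Markov chain is also known to be identifiable when
the white errors have an unknown law \cite{gassiat20}.

None of these results applies when the disturbance is a second nonlinear
Langevin process. The conditional moments then show no offsets, and
their slopes are conditional averages of the summed coefficients, which
mimic a single diffusion \cite{gyongy86}. Linear methods for separating
sources in one channel need essentially disjoint spectra
\cite{davies07}, whereas two Langevin processes may have the same
spectrum.

In this paper we settle the uniqueness question for the model
\begin{equation}
 y=s+g+\zeta,\qquad s=x_1+\dots+x_K,
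 \label{model}
\end{equation}
observed at the multiples of a fixed $\tau>0$. All terms are
independent. The $x_i$ are Langevin processes and their number is
unknown. The sequence $g$ is stationary and Gaussian, with arbitrary
spectrum. The sequence $\zeta$ is stationary with arbitrary law and
finite memory: for some integer $L\ge1$, its values at $t\le0$ are
independent of those at $t\ge L\tau$. The setting of \cite{boettcher06}
is $K=1$, $g=0$ and Gaussian white $\zeta$.

Some information is certainly lost in Eq.~(\ref{model}). The $x_i$ can
be permuted or shifted by constants. Moreover, call a Langevin process
{\it affine} if, on $J$,
\begin{equation}
 D^{(1)}=-\alpha(x-\bar x),\qquad D^{(2)}=\beta+c\,(x-\bar x),
 \label{affine}
\end{equation}
with $\alpha,\beta>0$. We call $(\alpha,c)$ its type and $\beta$ its
weight. It is an Ornstein-Uhlenbeck (OU) process for $c=0$ and a
square-root process otherwise. Adding the equations of independent
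affine processes of one type shows that their sum is affine of that
type, with the weights added \cite{shiga73}. The {\it reduced list} of
$s$ is the list of its components after all such mergers, counted with
multiplicity and taken up to order and shifts. Finally, an OU component
can be absorbed into $g$. Our main result is that nothing else is lost.

{\it Theorem. If two models of the form (\ref{model}) give the sampled
series $y$ the same law, their reduced lists agree apart from OU
members. If $g$ is absent from both models, the reduced lists agree
completely.}

Thus the number of non-affine components is determined, and so are both
coefficients of each of them on its entire range. No separation of time
scales or amplitudes is needed, the components may be identically
distributed, and $\tau$ may exceed all relaxation times. For $g=0$,
division of characteristic functions near the origin then also gives the
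central moments of $\zeta$, as far as they exist. We first remove the
noise and the sampling from the problem. We then treat affine and
general components in turn, and finally construct an estimator.

The calculation rests on characteristic functions. For a stationary
process $v$ and times $t_0\le\dots\le t_n$ with lags
$\Delta_j=t_j-t_{j-1}$, put
\begin{equation}
 \Phi_v(k)=\Big\langle\exp\Big[i\sum_{j=0}^n k_jv(t_j)\Big]\Big\rangle,
\end{equation}
and write $\varphi_v$ for the case $n=0$. Lags are called {\it
admissible} if they lie in $\{L\tau,(L+1)\tau,\dots\}$. When two models
are compared, the larger $L$ is used.

We use the Schr\"odinger form of Eq.~(\ref{langevin}) \cite{risken89}.
The variable $u=\int dx/\sqrt{D^{(2)}}$ ranges over an open interval $I$
and obeys $\dot u=m(u)+\Gamma$. Write $x=h(u)$, so that
$h'=\sqrt{D^{(2)}}>0$, and let $\psi^2$, with $\psi>0$, be the
stationary density of $u$. Then $m=\psi'/\psi$. Multiplication by $\psi$
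turns the transition semigroup into $e^{-tH}$ on $L^2(I)$, where $H\ge0$
is self-adjoint and acts on test functions as
\begin{equation}
 H=-\tfrac12\partial_u^2+V,\qquad
 V=\frac{\psi''}{2\psi}=\frac{m'+m^2}{2}.
 \label{schroedinger}
\end{equation}
Below, a ``sum'' is always a finite sum of independent Langevin
processes. For a sum $s$ let $h_s=\sum_ih_i(u_i)$, $H_s=\sum_iH_i$ and
$\psi_s=\prod_i\psi_i$. The Markov property gives
\begin{equation}
 \Phi_s(k)=\big(\psi_s,\,e^{ik_0h_s}e^{-\Delta_1H_s}\cdots
 e^{-\Delta_nH_s}e^{ik_nh_s}\psi_s\big).
 \label{product}
\end{equation}

It is known that sampling causes no aliasing for a directly observed
reversible process \cite{hansen95}. We need the following version.

{\it (i) Let $s,\tilde s$ be sums and $k_*>0$. Suppose that}
\begin{equation}
 \Phi_s(k)\prod_j\varphi_{\tilde s}(k_j)
 =\Phi_{\tilde s}(k)\prod_j\varphi_s(k_j)
 \label{normalized}
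\end{equation}
{\it for all $n$, all admissible lags and all $|k_j|\le k_*$. Then $s$
and $\tilde s$ have the same law in continuous time, up to a shift.}

By Eq.~(\ref{product}), both sides are bounded analytic functions of
each $\Delta_j$ in the right half-plane, continuous up to $\Delta_j=0$.
The admissible lags violate the Blaschke condition
$\sum\Delta/(1+\Delta^2)<\infty$, so a function of this kind that
vanishes on them is zero. Treating one lag at a time, we obtain
Eq.~(\ref{normalized}) for all $\Delta_j\ge0$.

Take $n=1$ and $\Delta_1=0$. The continuous function
$w=\varphi_s/\varphi_{\tilde s}$ then satisfies $w(k+k')=w(k)w(k')$ near
zero. Since $w(-k)=\overline{w(k)}$, it equals $e^{ikx_0}$ there, with
$x_0$ real. Hence $\Phi_s=\Phi_{\tilde s+x_0}$ whenever all $|k_j|$ lie
below a bound independent of $n$. Any $k_j$ can be split into small
parts at coinciding times, which proves (i).

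The core of the theorem is a statement of unique factorization, whose
proof takes up most of this letter.

{\it (ii) Two sums with the same law in continuous time have the same
reduced list.}

Let us first deduce the theorem from it. If $g=0$, then
$\Phi_y=\Phi_s\prod_j\varphi_\zeta(k_j)$ at admissible lags. Two such
models with the same law therefore satisfy Eq.~(\ref{normalized}) for
small $k_j$, and (i) and (ii) apply.

To eliminate $g$ we use the scaling property of Gaussian laws that
underlies P\'olya's characterization \cite{polya23}. Define
\begin{eqnarray}
 A_v(k)&=&\Phi_v(2k)\prod_j\varphi_v(k_j)^4,\nonumber\\
 B_v(k)&=&\Phi_v(k)^4\prod_j\varphi_v(2k_j).
 \label{AB}
\end{eqnarray}
Both are multiplicative for independent summands. For Gaussian $v$,
constants included, $A_v=B_v\ne0$. At admissible lags we also have
$A_\zeta=B_\zeta=\prod_j\varphi_\zeta(2k_j)\varphi_\zeta(k_j)^4$. This
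leads to a test for a trial sum $\tilde s$ in which no model of $g$ or
$\zeta$ appears.

{\it (iii) The equation}
\begin{equation}
 A_y\,B_{\tilde s}=B_y\,A_{\tilde s}
 \label{criterion}
\end{equation}
{\it holds for all $n$, $k$ and admissible lags if and only if the
reduced lists of $s$ and $\tilde s$ agree apart from OU members.}

Sufficiency follows from the properties just listed. Conversely, for
small $k_j$ the factors due to $g$ and $\zeta$ can be divided out of
Eq.~(\ref{criterion}), leaving $A_sB_{\tilde s}=B_sA_{\tilde s}$. This
is Eq.~(\ref{normalized}) for the two sums
\begin{equation}
 2s+\tilde s_1+\dots+\tilde s_4,\qquad 2\tilde s+s_1+\dots+s_4,
 \label{doubled}
\end{equation}
formed from independent copies. By (i) and (ii) their reduced lists are
equal.

For a non-affine process $x$, let $\nu(x)$ be its multiplicity in $s$
minus that in $\tilde s$, shifts being ignored. Counting $x$ in both
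sums (\ref{doubled}) gives $\nu(x/2)=4\nu(x)$. As $\nu$ is bounded, it
vanishes. Likewise let $\nu(\alpha,c)$ be the difference of the total
weights of type $(\alpha,c)$. Doubling an affine process replaces
$(c,\beta)$ by $(2c,4\beta)$, so $\nu(\alpha,c)=\nu(\alpha,2c)$. Only
finitely many types occur, and hence $\nu(\alpha,c)=0$ for $c\ne0$. This
proves (iii). If a second model with sum $\tilde s$ produces the law of
$y$, then Eq.~(\ref{criterion}) holds, and the theorem follows.

We now prove (ii), beginning with {\it sums of affine processes}, for
which the calculation is explicit. An affine process has a Gaussian or a
(shifted, possibly reflected) gamma density, so its exponential moments
exist for small $\lambda$. Stationarity gives
$\langle(D^{(1)}+\lambda D^{(2)}/2)e^{\lambda x}\rangle=0$, and the
conditional mean of $x(t)-\bar x$ is $e^{-\alpha t}[x(0)-\bar x]$.
Therefore
\begin{equation}
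 \frac{\langle s(t)\,e^{\lambda s(0)}\rangle}
      {\langle e^{\lambda s(0)}\rangle}
 =\langle s\rangle+\sum_i
 \frac{\beta_i\,\lambda\,e^{-\alpha_it}}{2\alpha_i-c_i\lambda}.
 \label{affinesum}
\end{equation}
Terms of different type are linearly independent functions of
$(\lambda,t)$. So the total weight of each type is determined, and for
this it suffices to know $\Phi_s$ near $k=0$.

For {\it general Langevin processes} no such formula is available. We
prepare their treatment with two facts about a single process.

{\it (iv) If $\chi>0$ and $\chi''/(2\chi)\le V$ on $I$, then $\chi$ is
proportional to $\psi$. Consequently $I$, $h'$ and $V'$ determine a
Langevin process up to a shift.}

Since $\psi^2$ is integrable, an end of $I$ at which $\int\psi^{-2}du$
converges could be reached in finite time, by Feller's test
\cite{karatzas91}. So $\int\psi^{-2}du$ is a coordinate that ranges over
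the whole line. The ratio $\chi/\psi$ is concave in this coordinate,
because $[\psi^2(\chi/\psi)']'=\psi\chi''-\chi\psi''\le0$. Being
positive, it is constant. If the potentials of two processes on $I$
differ by a constant, we take for $\chi$ the function $\psi$ of the one
with the smaller potential. The two drifts $m$ then coincide, which
proves (iv).

Next, define
\begin{equation}
 r=h'V''+3h''V'.
 \label{r}
\end{equation}
Call $(h,V)$ {\it degenerate} on an interval if $h$, $h'r$ and
$r\,(h'r)'$ are all polynomials of degree at most two there.

{\it (v) A Langevin process that is degenerate on all of $I$ is affine.}

We use that $V$ cannot stay below a negative constant on a half-line,
since $\psi$ would then have zeros by Sturm's comparison theorem.

If $h''=0$, then $D^{(2)}$ is constant on $J$, so $J$ and $I$ are the
whole line. Both $r$ and $rr'$ have degree at most two. Hence $r=h'V''$
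has degree at most one and $V$ at most three. By the remark above, $V$
is a nonnegative constant or a convex parabola. In the first case (iv)
with $\chi=1$ makes $\psi$ constant, which is not normalizable. In the
second case $V'$ is that of an OU process, and (iv) applies.

If $h''=\kappa\ne0$, a reflection and shifts bring us to $\kappa>0$ and
$x=\kappa u^2/2$. Then $D^{(2)}=2\kappa x$ and $J=I=(0,\infty)$. Since
$h'r=\kappa^2(u^2V''+3uV')$ is quadratic,
\begin{equation}
 V=v_2u^2+v_1u+v_0+v_{\rm L}\ln u+\gamma u^{-2}.
\end{equation}
By It\^o's formula $um=D^{(1)}(\kappa u^2/2)/\kappa-1/2$, which extends
to a smooth even function of $u$. So does $2u^2V=u(um)'-um+(um)^2$, and
therefore $v_1=v_{\rm L}=0$. Let $\mu$ be the value of $um$ at zero.
Then $\gamma=\mu(\mu-1)/2$ and $\psi$ behaves like $u^\mu$ near zero.
Divergence of $\int\psi^{-2}du$ requires $\mu\ge1/2$.

By the remark, either $v_2>0$, or $v_2=0$ and $v_0\ge0$. In the latter
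case (iv) gives $\psi\propto u^\mu$, which is not normalizable. In the
former, $V'$ is that of the square-root process with
$\psi\propto u^\mu\exp(-\sqrt{v_2/2}\,u^2)$, and (iv) completes the
proof of (v).

Now let $s$ and $\tilde s$ have the same law. Following the usual
reconstruction of a Hilbert space from correlation functions
\cite{accardi82}, consider all vectors of the form that stands to the
right of the comma in Eq.~(\ref{product}). Their scalar products are
values of $\Phi_s=\Phi_{\tilde s}$. Sending each to its counterpart for
$\tilde s$ thus defines an isometry $U$ on their closed span, and we put
$U=0$ on the orthogonal complement. The span is invariant under
$e^{ikh_s}$ and $e^{-tH_s}$. So is the complement, because this family
of operators is closed under adjoints. Hence
\begin{equation}
 Ue^{ikh_s}=e^{ikh_{\tilde s}}U,\qquad
 Ue^{-tH_s}=e^{-tH_{\tilde s}}U,
 \label{intertwine}
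\end{equation}
and $U^*\psi_{\tilde s}=\psi_s$.

Number the components of both sums together by $i=1,\dots,N$, with
$\epsilon_i=1$ for those of $s$ and $\epsilon_i=-1$ for those of
$\tilde s$. A {\it box} is a product of open intervals, called its
sides. The Schwartz kernel $\mathcal U$ of $U$ is a distribution on the
box $I_1\times\dots\times I_N$. Differentiating Eqs.~(\ref{intertwine})
at $k=0$ and $t=0$ between test functions gives
\begin{equation}
 \sum_i\epsilon_ih_i(u_i)\,\mathcal U=0,\qquad
 \mathbf H\,\mathcal U=0,
 \label{system}
\end{equation}
where $\mathbf H=\sum_i\epsilon_iH_i$. Let $S$ be the support of
$\mathcal U$. Every nonzero test function $\eta\ge0$ has
$(\psi_{\tilde s},U\eta)=(\psi_s,\eta)>0$. Thus $S$ still meets the box
if the sides with $\epsilon_i=1$ are replaced by arbitrary subintervals.

The next two statements concern any distribution that solves
Eqs.~(\ref{system}) on a box, with smooth real $h_i,V_i$ and $h_i'>0$.

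{\it (vi) Suppose that near $z\in S$ the set $S$ lies in a smooth
hypersurface with normal $\xi$ at $z$. Then
$\sum_i\epsilon_i\xi_i^2=0$, and $S$ contains every point of the line
$u_i=z_i+t\epsilon_i\xi_i$ that lies in the box.}

Flatten the hypersurface and multiply $\mathcal U$ by any cutoff of
small support that is nonzero at $z$. The result is a nonzero finite sum
of derivatives of the delta function in the normal variable, with
distributions in the other variables as coefficients. For suitable fixed
tangential frequencies its Fourier transform is a nonzero polynomial in
the normal frequency, so it does not decay. This means that $(z,\xi)$
belongs to the wave front set of $\mathcal U$.

We now apply the theorem on propagation of singularities
\cite{hormander}. If a differential operator with smooth coefficients
and real principal symbol annihilates a distribution, then the wave
front set lies in the zero set of the symbol and is invariant under its
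Hamiltonian flow. The symbol of $\mathbf H$ is
$\frac12\sum_i\epsilon_i\xi_i^2$, which gives (vi).

{\it (vii) Every box that meets $S$ contains a box that meets $S$ and
has the following properties. Some of the indices form disjoint pairs
$(i,j)$ with $\epsilon_j=-\epsilon_i$. For each pair there is a constant
$d$ such that $u_j=u_i+d$ on $S$ and, on the $i$th side,}
\begin{equation}
 h_j'(u+d)=h_i'(u),\qquad V_j'(u+d)=V_i'(u).
 \label{paired}
\end{equation}
{\it For every unpaired index $l$, $(h_l,V_l)$ is degenerate on the
$l$th side. Moreover,}
\begin{equation}
 \sum_i\epsilon_i\,h_i'(u_i)\,r_i(u_i)=0\quad\mbox{on }S.
 \label{balance}
\end{equation}

The proof uses that commutators of operators annihilating $\mathcal U$
again annihilate it. The Lie algebra generated by $H$ and $h$ is akin to
the estimation algebra of filtering theory \cite{brockett80}, where the
special role of quadratic functions was found by Ocone \cite{ocone81}.
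For a function $X$ of one variable put $\widehat X=X\partial+X'/2$. Then
\begin{eqnarray}
 &&[f,H]=\widehat{f'},\qquad[\widehat X,f]=Xf',\nonumber\\
 &&[\widehat X,\widehat Y]=\widehat{XY'-YX'}.
 \label{commutators}
\end{eqnarray}
On a given box, let $\mathcal F$ be the space of smooth real tuples
$f=(f_i(u_i))$ with $\sum_i\epsilon_if_i\,\mathcal U=0$, and
$\mathcal X$ the space of tuples $X$ with
$\sum_i\widehat X_i\,\mathcal U=0$. Operations on tuples act
componentwise. We have $h\in\mathcal F$. For $f\in\mathcal F$ and
$X\in\mathcal X$,
\begin{equation}
 f'\in\mathcal X,\qquad Xf'\in\mathcal F,\qquad
 X\,P(f'')\in\mathcal X,
 \label{rules}
\end{equation}
where $P$ is any smooth function. The first two rules follow from the
first line of Eqs.~(\ref{commutators}). They give
$Xf''+X'f'\in\mathcal X$, while the second line gives
$Xf''-X'f'\in\mathcal X$. Thus $Xf''\in\mathcal X$. Iteration yields the
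third rule for polynomials $P$. The general case follows by polynomial
approximation of $P$ and its derivatives on compact sets.

In particular $h'\in\mathcal X$. This is a transport equation for
$\mathcal U$, so $S$ is a union of flow lines of $\dot u_i=h_i'(u_i)$.
Every coordinate increases strictly along these lines. We argue by
induction on $N$, the case $N=0$ being empty, and distinguish two cases.

Suppose first that on every sub-box all $f\in\mathcal F$ have
$f_i'''=0$ on $S$ for all $i$. Fix $z\in S$. Following the flow line
through $z$ shows that each such $f_i$ is quadratic near $z_i$. We apply
this to $h$ and shrink the box around $z$. With $h''$ constant,
\begin{eqnarray}
 [H,\widehat{h'}]&=&2h''H-(2h''V+h'V'),\nonumber\\
 {}[H,[H,\widehat{h'}]]&=&\widehat r.
\end{eqnarray}
Hence $r\in\mathcal X$, and by (\ref{rules}) both $h'r$ and $r(h'r)'$
belong to $\mathcal F$. This gives Eq.~(\ref{balance}) and, on a smaller
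box, degeneracy of all indices.

Otherwise there are a sub-box meeting $S$, an $f\in\mathcal F$ on it,
and an index $i$ such that $f_i'''$ has no zero on the $i$th side. In
this sub-box choose $z\in S$ for which
\begin{equation}
 G=\{j:\ f_j''(z_j)=f_i''(z_i)\}
\end{equation}
has the fewest elements. At nearby points of $S$ this set can only be
smaller, so it is the same. Take $P=1$ near $f_i''(z_i)$ and $P=0$ near
the values $f_j''(z_j)$ with $j\notin G$. By (\ref{rules}),
$h'^2P(f'')$ and $h'^2f''P(f'')$ lie in $\mathcal F$. On a small box
around $z$ we therefore have
\begin{equation}
 \sum_{j\in G}\epsilon_jh_j'^2\,\mathcal U=0,\qquad
 \sum_{j\in G}\epsilon_jh_j'^2f_j''\,\mathcal U=0.
 \label{group}
\end{equation}
The first equation shows that $G$ contains an index other than $i$.

Differentiating $f_j''=f_i''$ along flow lines gives
$h_j'f_j'''=h_i'f_i'''\ne0$ on $S$ for all $j\in G$. For distinct
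$j,l\in G$, the set $S$ thus lies in the smooth hypersurface
$f_j''(u_j)=f_l''(u_l)$, and (vi) requires
\begin{equation}
 \epsilon_j(f_j''')^2+\epsilon_l(f_l''')^2=0\quad\mbox{on }S.
\end{equation}
So any two members of $G$ have opposite signs, and $G=\{i,j\}$ is a
pair. Also $|f_j'''|=|f_i'''|$, and hence $h_j'=h_i'$ on $S$. Along the
flow line through $z$, $u_j-u_i$ therefore has a constant value $d$. For
$u$ near $z_i$ we obtain $h_j'(u+d)=h_i'(u)$ and
$f_j''(u+d)=f_i''(u)$.

Equations (\ref{group}) now give
$[f_i''(u_j-d)-f_i''(u_i)]\,\mathcal U=0$. Since $f_i'''\ne0$, the
bracket is $u_j-u_i-d$ times a smooth nonvanishing factor. Dividing by
this factor and commuting twice with $\mathbf H$, we find near $z$
\begin{eqnarray}
 &&(u_j-u_i-d)\,\mathcal U=0,\qquad
 (\partial_i+\partial_j)\,\mathcal U=0,\nonumber\\
 &&[V_i'(u_i)-V_j'(u_j)]\,\mathcal U=0.
\end{eqnarray}
The last equation, taken along the same flow line, completes
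Eqs.~(\ref{paired}). The first two say that $\mathcal U$ is locally
$\delta(u_j-u_i-d)$ times a distribution $\mathcal U_1$ in the other
$N-2$ variables.

On the delta function, $h_i-h_j$ and $H_i-H_j$ act as constants. If any
variables remain, $\mathcal U_1$ thus solves Eqs.~(\ref{system}) once
these constants are absorbed into one $h_l$ and one $V_l$. This changes
none of the derivatives that enter (vii), so the induction hypothesis
applies. The pair contributes zero to Eq.~(\ref{balance}), by
Eqs.~(\ref{paired}). This proves (vii). Since the initial box was
arbitrary, Eq.~(\ref{balance}) holds on a dense subset of $S$, and by
continuity on all of $S$.

We can now pass from local to global agreement. By (v), every non-affine
component of $s$ has an interval on which one of $h$, $h'r$, $r(h'r)'$
has a nowhere vanishing third derivative. Restrict the corresponding
sides to these intervals. The resulting box meets $S$, as noted after
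Eqs.~(\ref{system}). By (vii), on some sub-box each non-affine component
$i$ of $s$ is paired with its own component $j$ of $\tilde s$.

Fix one such pair and move the origin of $u_j$ so that $d=0$. Near a
point $z\in S$ of the sub-box, $S$ lies in the hyperplane $u_j=u_i$.
Apply (vi) on the full box. It shows that $S$ contains all points with
$u_i=u_j=u\in I_i\cap I_j$ and the other coordinates fixed at those of
$z$. Both $\sum_l\epsilon_lh_l=0$ and Eq.~(\ref{balance}) hold along
this line. Hence $h_i-h_j$ and $h_i'r_i-h_j'r_j$ are constant on
$I_i\cap I_j$. The second constant is zero, by Eqs.~(\ref{paired}) near
$z_i$. Thus $h_i'=h_j'$, and $R=V_i'-V_j'$ obeys
\begin{equation}
 h_i'R'+3h_i''R=0,\qquad R(z_i)=0.
\end{equation}
It follows that $R=0$ throughout $I_i\cap I_j$.

If an end of one interval lay inside the other, the corresponding
process would have a finite end of $J$ at which $D^{(2)}=h'^2$ is
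positive. This contradicts the maximality of $J$. So $I_i=I_j$, and by
(iv) the two components agree up to a shift.

Every non-affine process therefore occurs in $\tilde s$ at least as
often as in $s$, and by symmetry equally often. Near $k=0$ their
characteristic functions can be canceled from $\Phi_s=\Phi_{\tilde s}$.
Up to a shift, two sums of affine processes remain, and these were
treated by Eq.~(\ref{affinesum}). This proves (ii), and with it the
theorem.

The theorem remains true if each model also contains an independent
{\it telegraph noise} $q$. By this we mean a function of a stationary
reversible Markov jump process with an unknown finite number of states.
Multiples and independent sums of such noises are of the same kind.
Equation (\ref{product}) holds for $s+q$, with a diagonal matrix added
to $h_s$ and a symmetric positive semidefinite matrix added to $H_s$. So
(i) and the step (\ref{doubled}) carry over, and only (ii) must be
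checked for $s+q$.

The kernel is now a finite array of distributions. It is supported on
finitely many level sets of $\sum_i\epsilon_ih_i$ and is annihilated by
$\mathbf H$ plus a constant symmetric matrix. Restrict it to one level
set and project it onto one eigenvector of this matrix. This gives
finitely many solutions of Eqs.~(\ref{system}), with constants added to
$h_1$ and $V_1$, whose supports cover $S$. One of them meets the box
chosen above, so the non-affine components match as before. To
Eq.~(\ref{affinesum}), $q$ adds a function of $\lambda$ that is analytic
and bounded on the real axis. It can offset neither the real poles
($c\ne0$) nor the linear growth ($c=0$). For each ratio $c/\alpha$, the
sum of the corresponding $\beta_ie^{-\alpha_it}/\alpha_i$ is thus
determined for all $t$, and so are the weights.

Finally we turn to {\it estimation from one record} of length $T$ in the
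model (\ref{model}). Assume that $g$ is ergodic and that upper bounds
for $K$ and $L$ are known. Assume also that the coefficients of all
components belong to a class defined by
\begin{equation}
 D^{(2)}\ge1/C,\qquad 2xD^{(1)}+D^{(2)}\le C-x^2/C
 \label{class}
\end{equation}
and by a prescribed finite bound for each derivative of order
$0,1,2,\dots$ on each bounded interval. No functional form is imposed.
With $C=10$, Eqs.~(\ref{class}) admit the heavy-tailed example
$D^{(1)}=-x$, $D^{(2)}=0.1+0.5x^2$ of \cite{boettcher06} as well as the
bistable process $D^{(1)}=x-x^3$, $D^{(2)}=1$.

Enumerate by $l=1,2,\dots$ all choices of $n$, rational $k_j$ and
admissible lags. Let $A_T$ and $B_T$ be given by Eqs.~(\ref{AB}) with
time averages over the record in place of $\Phi_y$ and $\varphi_y$, an
empty average being zero. Among all trial sums $\tilde s$ obeying the
above bounds, choose one that minimizes
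\begin{equation}
 E_T(\tilde s)=\sum_l2^{-l}\,
 \big|A_TB_{\tilde s}-B_TA_{\tilde s}\big|_l^2.
 \label{contrast}
\end{equation}

{\it (viii) With probability one, every accumulation point of the
minimizers as $T\to\infty$ consists of the true non-OU components, up to
order and shifts, and possibly of OU processes. Convergence is
understood as locally uniform convergence of the coefficients and all
their derivatives.}

By the Arzel\`a-Ascoli theorem the trial lists form a compact set in
this topology. The Lyapunov bound (\ref{class}) excludes explosion and
gives a stationary law with $\langle x^2\rangle\le C^2$
\cite{khasminskii12}. This tightness and Eq.~(\ref{density}) make $p$
continuous in $L^1$ as a function of the coefficients. The law of the
solution from a given initial point is continuous as well, because
locally uniform convergence of coefficients implies weak convergence
whenever the limiting equation is well posed \cite{stroock79}. Hence
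each $\Phi_{\tilde s}$ is continuous in the trial list, and minimizers
exist.

The sampled $x_i$ and $\zeta$ are mixing and $g$ is ergodic, so $y$ is
ergodic. Almost surely, all the countably many time averages converge.
Since $|A|,|B|\le1$, $E_T$ converges uniformly to the continuous
function $E$ formed with $A_y$ and $B_y$. This function vanishes at the
true list, and therefore at every accumulation point of minimizers. Such
a point satisfies Eq.~(\ref{criterion}) for rational $k$, and by
continuity for all $k$. The only affine processes allowed by
(\ref{class}) are OU processes, so (iii) gives (viii).

In summary, a superposition of independent Langevin processes can be
resolved from a single channel at any sampling interval. The exceptions
are exactly the merging of affine processes of one type and, if colored
Gaussian noise is admitted, the loss of OU components. A disturbance
therefore need not be white, Gaussian, weak or fast, and if it is a
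non-affine Langevin process its own equation of motion is recovered
along with that of the signal. The results concern one-dimensional
components with smooth coefficients and inaccessible boundaries. We have
proved uniqueness and consistency but no rate of convergence, and the
numerical performance of Eq.~(\ref{contrast}) has not been tested.

\begin{thebibliography}{99}
\bibitem{siegert98} S. Siegert, R. Friedrich and J. Peinke, Phys. Lett.
A {\bf 243}, 275 (1998).
\bibitem{friedrich11} R. Friedrich, J. Peinke, M. Sahimi and M.R. Rahimi
Tabar, Phys. Rep. {\bf 506}, 87 (2011).
\bibitem{siefert03} M. Siefert, A. Kittel, R. Friedrich and J. Peinke,
Europhys. Lett. {\bf 61}, 466 (2003).
\bibitem{boettcher06} F. B\"ottcher, J. Peinke, D. Kleinhans, R.
Friedrich, P.G. Lind and M. Haase, Phys. Rev. Lett. {\bf 97}, 090603
(2006); arXiv:nlin/0607002.
\bibitem{lind10} P.G. Lind {\it et al.}, Phys. Rev. E {\bf 81}, 041125
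(2010).
\bibitem{lehle} B. Lehle, Phys. Rev. E {\bf 83}, 021113 (2011); for
several dimensions see arXiv:1203.2334.
\bibitem{scholz17} T. Scholz, F. Raischel, V.V. Lopes, B. Lehle, M.
W\"achter, J. Peinke and P.G. Lind, Phys. Lett. A {\bf 381}, 194 (2017);
arXiv:1510.07285.
\bibitem{schmisser11} E. Schmisser, Statistics \& Decisions {\bf 28},
119 (2011).
\bibitem{frishman20} A. Frishman and P. Ronceray, Phys. Rev. X {\bf 10},
021009 (2020).
\bibitem{ruzayqat26} H. Ruzayqat, D.M. Bortz and V. Duki\'c,
arXiv:2611.23951 (2026).
\bibitem{gassiat20} E. Gassiat, S. Le Corff and L. Leh\'ericy, J. Mach.
Learn. Res. {\bf 21}(115), 1 (2020).
\bibitem{gyongy86} I. Gy\"ongy, Probab. Theory Relat. Fields {\bf 71},
501 (1986).
\bibitem{davies07} M.E. Davies and C.J. James, Signal Process. {\bf 87},
1819 (2007).
\bibitem{shiga73} T. Shiga and S. Watanabe, Z. Wahrsch. Verw. Gebiete
{\bf 27}, 37 (1973).
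\bibitem{risken89} H. Risken, {\it The Fokker-Planck Equation}
(Springer, 1989), Chap.~5.
\bibitem{hansen95} L.P. Hansen and J.A. Scheinkman, Econometrica
{\bf 63}, 767 (1995).
\bibitem{polya23} G. P\'olya, Math. Z. {\bf 18}, 96 (1923).
\bibitem{karatzas91} I. Karatzas and S.E. Shreve, {\it Brownian Motion
and Stochastic Calculus} (Springer, 1991), Sec.~5.5.
\bibitem{accardi82} L. Accardi, A. Frigerio and J.T. Lewis, Publ. Res.
Inst. Math. Sci. {\bf 18}, 97 (1982).
\bibitem{hormander} J.J. Duistermaat and L. H\"ormander, Acta Math.
{\bf 128}, 183 (1972), Sec.~6.1; L. H\"ormander, {\it The Analysis of
Linear Partial Differential Operators IV} (Springer, 1985),
Theorem~26.1.1.
\bibitem{brockett80} R.W. Brockett, Ast\'erisque {\bf 75--76}, 47
(1980).
\bibitem{ocone81} D. Ocone, in {\it Stochastic Systems: The Mathematics
of Filtering and Identification and Applications}, edited by M.
Hazewinkel and J.C. Willems (Reidel, 1981).
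\bibitem{khasminskii12} R. Khasminskii, {\it Stochastic Stability of
Differential Equations} (Springer, 2012), Chaps.~3 and 4.
\bibitem{stroock79} D.W. Stroock and S.R.S. Varadhan, {\it
Multidimensional Diffusion Processes} (Springer, 1979), Theorem~11.1.4.
\end{thebibliography}

\end{document}
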